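\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\diam}{diam}

\title{Combs, wallings, and treeings of equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Poulin, Tao, and Tserunyan that a countable Borel equivalence relation is treeable iff it has a proper walling.
We also recover their treeability theorems for locally finite Borel graphs whose components are quasi-trees, have bounded tree-width, or carry a dense family of cuts.
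Median graphs play no part in the proof.
We work in the whole Hamming cube on the set of walls, where a linear order on the walls defines a spanning tree by a single explicit rule.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the problem of recognizing treeable equivalence relations from the geometry of their classes.
Let $E$ be a \defn{countable Borel equivalence relation (CBER)}, that is, a Borel equivalence relation with countable classes on a standard Borel space $X$.
A \defn{graphing} of $E$ is a Borel graph on $X$ whose components are the $E$-classes.
An acyclic graphing is a \defn{treeing}, and $E$ is \defn{treeable} if it has one; see \cite{JKL} for the basic theory.

Chen, Poulin, Tao, and Tserunyan \cite{CPTT} showed that several kinds of structure which only roughly resemble trees can be turned into treeings.
Our aim is a simpler proof of their theorem in its most general form.
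Throughout, we work in the Borel setting and discard no null sets.

\subsection{Tree-like graphs}

A \defn{quasi-tree} is a graph quasi-isometric to a tree.
The first case of the following result, \cite[Theorems 1.1 and 1.4]{CPTT}, answered a question of Tucker-Drob.

\begin{theorem}[Corollaries \ref{cor:quasitree} and \ref{cor:treewidth}]
\label{intro:treelike}
A CBER is treeable if it has a locally finite graphing in which every component is a quasi-tree, or one in which every component has bounded tree-width.
\end{theorem}

The main result of \cite{CPTT} on graphs, Theorem 1.5 there, covers both cases.
A \defn{cut} of a connected graph is a partition of its vertices into two nonempty sides with finitely many edges between them.
In \cite{CPTT} both sides must also be connected; we do not need this.

\begin{theorem}[Corollary \ref{cor:dense}]
\label{intro:dense}
Let $G$ be a locally finite graphing of a CBER $E$.
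Suppose that each component is given, in a Borel way, a family of cuts such that
\begin{enumerate}[label=(\roman*),nosep]
\item no vertex is on the boundary of infinitely many of the cuts;
\item the sides of the cuts include a neighborhood basis at every end.
\end{enumerate}
Then $E$ is treeable.
\end{theorem}

\subsection{Wallings and anchors}

The most general theorem dispenses with the graph.
A \defn{wall} in a set is a partition into two nonempty sides.
A \defn{walling} is a family $W$ of walls such that the number $d_W(x,y)$ of walls separating two points is always finite, and it is \defn{proper} if it meets three further finiteness conditions (Definition \ref{def:proper}).
The following is \cite[Theorem 1.7]{CPTT}.

\begin{theorem}[Theorem \ref{thm:proper}]
\label{intro:proper}
A CBER has a proper Borel walling iff it is treeable.
\end{theorem}

We deduce all three theorems from one criterion.
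An \defn{anchoring} attaches to each wall a finite set, which stands in for the boundary of a cut (Definition \ref{def:anchor}).

\begin{theorem}[Theorem \ref{thm:anchored}]
\label{intro:anchored}
If a CBER has a Borel walling $W$ with a Borel anchoring, and all $d_W$-balls are finite, then it is treeable.
\end{theorem}

\subsection{Combs in place of median graphs}

The proof in \cite{CPTT} passes from a walling to its dual median graph, whose vertices are \emph{consistent} choices of a side of every wall.
It uses the duality and the convexity theory of median graphs to show that this graph is locally finite and has finite hyperplanes.
It then builds a spanning tree in infinitely many stages, using a quotient median graph at each stage.

We drop consistency.
The median graph is then replaced by a Hamming cube, in which a spanning tree can be written down at once.
Order the walls linearly, and choose a point $b_w$ in the anchor of each wall $w$.
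The \defn{comb} is the subgraph of the cube given by this rule:
\begin{quote}
\emph{The choice at $w$ may be flipped exactly when, at every wall smaller than $w$, the chosen side contains $b_w$.}
\end{quote}
The comb is acyclic for every order, and for a suitable Borel order a count of edges shows that it is connected.
Contracting Voronoi cells then gives a tree on the original set.
The only outside results used for Theorem \ref{intro:anchored} are K\H{o}nig's lemma and the Lusin--Novikov theorem.
The case of quasi-trees needs in addition only Lemmas \ref{lem:cuts} and \ref{lem:quasitree}, and does not involve ends.

\subsection{Earlier work}

The closest work is \cite{CPTT} and Zhai's streamlined exposition \cite{Zhai} of its results on quasi-trees and dense cuts, which retains the median graph and the construction in stages.
Chen, Tserunyan, and Tucker-Drob \cite{CTT} recently extended that construction to show that treeability passes to finite index extensions.
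For graphs of uniformly bounded degree, there are different proofs by Jard\'on-S\'anchez \cite{JS} for bounded tree-width and by Ishikura \cite{Ish} for quasi-trees.

Several of our ingredients are borrowed.
From \cite{CPTT} come the idea of coloring the walls so that walls of one color do not cross, the use of approximate boundaries for abstract walls, the two families of cuts in Section \ref{sec:graphs} (up to small changes), and the compactness argument in Lemma \ref{lem:bonds}.
The coloring by basic open sets follows \cite{KST}.
The Voronoi contraction is standard; compare \cite[3.3]{JKL} and \cite{CTT}.
Finite combs include such classical objects as the Gray code (Example \ref{ex:gray}).
The idea that an entire Hamming cube can be the vertex set of an invariant tree is that of the almost stability theorem of Dicks and Dunwoody \cite{DD}, and Pichot \cite{Pic} has asked for a version of that theorem for measured equivalence relations.
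We neither use the theorem nor answer the question in general.
Our contribution is the observation that, in the presence of anchors, a comb is such a tree.

The same treeing also gives the bounded degree refinement \cite[Theorem 1.2]{CPTT}; see Theorem \ref{thm:lipschitz}.
We do not treat the results of \cite{CPTT} on subtreeings of median graphs or on hyperfiniteness.

\section{Preliminaries}

\subsection{Wallspaces}

Let $C$ be a nonempty countable set, and write $\neg H := C \setminus H$.
A \defn{wall} is a pair $w = \{H, \neg H\}$ of nonempty sets, called its \defn{sides}.
It \defn{splits} a set if both sides meet that set, and it \defn{separates} $x$ from $y$ if it splits $\{x,y\}$.
Two walls \defn{cross} if each side of one meets each side of the other.

A \defn{walling} of $C$ is a set $W$ of walls such that
\[
d_W(x,y) := \lvert \{ w \in W \mid w \text{ separates } x \text{ from } y \} \rvert < \infty
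\qquad \text{for all } x, y \in C.
\]
We then call $(C,W)$ a \defn{wallspace}, and the sides of its walls \defn{half-spaces}.
Note that $d_W$ is a pseudometric, that a finite set is split by only finitely many walls, and that $W$ is countable.

\begin{definition}[{\cite[Section 4]{CPTT}}]
\label{def:proper}
A walling is \defn{proper} if
\begin{enumerate}[label=(P\arabic*),nosep]
\item \label{P1} every \defn{block}, i.e., class of the relation $d_W(x,y) = 0$, is finite;
\item \label{P2} every wall crosses only finitely many walls;
\item \label{P3} every half-space has only finitely many \defn{successors}, i.e., minimal half-spaces strictly containing it.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def:anchor}
An \defn{anchoring} of $W$ assigns to each $w \in W$ a finite set $S(w) \subseteq C$, its \defn{anchor}, so that
\begin{enumerate}[label=(A\arabic*),nosep]
\item \label{A1} $w$ splits $S(w)$;
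\item \label{A2} if $v$ and $w$ cross, then $v$ splits $S(w)$ or $w$ splits $S(v)$.
\end{enumerate}
\end{definition}

\subsection{Borel wallings}
\label{sec:borel}

The Lusin--Novikov theorem \cite[18.10]{Kec} says that a Borel set with countable sections, in a product of two standard Borel spaces, is a countable union of graphs of Borel functions with Borel domains.
So for a CBER $E$ on $X$, there are Borel maps $g_n : X \to X$ with $[x]_E = \{g_n(x) \mid n \in \N\}$.
We code a pair $(x,H)$ with $H \subseteq [x]_E$ by $(x, \{n \mid g_n(x) \in H\}) \in X \times 2^\N$.

A \defn{Borel walling} of $E$ is a choice of a walling of each class such that
\[
\mathcal{H} := \{ (x,H) \mid H \text{ is a half-space of } [x]_E \}
\]
is Borel.
It is \defn{proper} if it is proper on each class.
These are the definitions of \cite{CPTT}, except that we omit the two trivial half-spaces.
An anchoring of these wallings is \defn{Borel} if the set of $((x,H),y) \in \mathcal{H} \times X$ with $y \in S(\{H, \neg H\})$ is Borel.

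Since $E$ and $\mathcal{H}$ have countable sections, Lusin--Novikov shows that Borel conditions remain Borel under quantification over the points or half-spaces of $[x]_E$, or over finite sequences of them.
We call these \defn{classwise quantifiers}.

\section{Treeing anchored wallspaces}
\label{sec:comb}

Fix a wallspace $(C,W)$.
For $x \in C$, let $\hat x$ be the function taking each wall to its side containing $x$.
The \defn{cube} $Q$ is the set of all functions which choose a side of each wall and differ from some (equivalently, every) $\hat x$ at only finitely many walls.

\begin{definition}
Let $<$ be a linear order on $W$, and let a point $b_w \in C$ be given for each $w \in W$.
The \defn{comb} is the graph on $Q$ in which $u, u'$ are adjacent iff they differ at exactly one wall $w$, and both agree with $\hat b_w$ at every wall $v < w$.
We say that this edge \defn{flips} $w$.
\end{definition}

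To analyze the comb, fix any $o \in C$; the comb itself does not depend on this choice.
Write
\[
w \to v \quad :\Longleftrightarrow \quad v < w \text{ and } v \text{ separates } o \text{ from } b_w.
\]
For $A \subseteq W$, let $Q_A$ be the set of $u \in Q$ which agree with $\hat o$ outside $A$.

\begin{lemma}
\label{lem:comb}
The comb is acyclic.
If $A \subseteq W$ is finite and closed under $\to$, then $Q_A$ is connected in the comb.
Hence the comb is a tree if there is no infinite chain $w_0 \to w_1 \to \dotsb$.
\end{lemma}
\begin{proof}
Suppose there is a cycle, and let $w$ be the greatest wall flipped along it.
At least two edges of the cycle flip $w$.
Their endpoints all agree above $w$, where nothing is flipped, and below $w$, where they agree with $\hat b_w$.
So these edges are equal, a contradiction.

Let $A$ be as stated, and let $w \in A$ have exactly $k$ elements of $A$ above it.
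An edge flipping $w$ is specified by arbitrary choices at the walls above $w$.
Since $A$ is closed under $\to$, the function $\hat b_w$ agrees with $\hat o$ at all $v < w$ outside $A$.
Thus exactly $2^k$ of the edges flipping $w$ lie in $Q_A$.
So the comb induces on $Q_A$ a forest with $2^{|A|}$ vertices and $\sum_{k < |A|} 2^k = 2^{|A|} - 1$ edges, which must be connected.

Finally, each $w$ has only finitely many $v$ with $w \to v$.
If there is no infinite chain, then by K\H{o}nig's lemma every finite set of walls has finite closure under $\to$.
So every $u \in Q$ is connected to $\hat o$.
\end{proof}

\begin{example}
\label{ex:gray}
Let $W = \{w_1 < \dots < w_n\}$.
If $b_w = o$ for all $w$, then the comb is the binomial spanning tree of the $n$-cube.
If the only arrows are $w_{i+1} \to w_i$, then it is the Hamiltonian path given by the reflected Gray code, whose edges are the legal moves of the Chinese rings puzzle \cite[7.2.1.1]{Knu}.
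With the same arrows on walls indexed by $\mathbb{Z}$, the vertex $\hat o$ is isolated.
So some condition on the order is needed.
\end{example}

Now let $S$ be an anchoring of $W$.
Call a coloring $c : W \to \N$ \defn{sparse} if no wall splits the anchor of another wall of the same color.
Let $H_w$ denote the side of $w$ not containing $o$.

\begin{lemma}
\label{lem:order}
Suppose that $c$ is sparse, that $c(v) < c(w)$ implies $v < w$, and that $b_w \in S(w)$ for all $w$.
If $w \to v$ and $c(v) = c(w)$, then $H_w \subsetneq H_v$.
Consequently, the comb is a tree.
\end{lemma}
\begin{proof}
We have $b_w \in H_v$, and $v$ does not split $S(w)$, so $S(w) \subseteq H_v$.
By \ref{A1}, $H_v$ therefore meets both $H_w$ and $\neg H_w$.
Also $o \in \neg H_v \cap \neg H_w$.
But $v$ and $w$ do not cross, by \ref{A2} and sparseness.
So the remaining intersection $\neg H_v \cap H_w$ is empty.
As $v \ne w$, this gives $H_w \subsetneq H_v$.

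Along an infinite chain $w_0 \to w_1 \to \dotsb$, the colors would be nonincreasing, hence constant from some $w_n$ on.
Then the infinitely many walls $w_n, w_{n+1}, \dotsc$ would all separate $o$ from any given point of $H_{w_n}$, which is impossible.
So Lemma \ref{lem:comb} applies.
\end{proof}

It remains to return from $Q$ to $C$.

\begin{lemma}
\label{lem:voronoi}
Suppose that the comb is a tree and all $d_W$-balls are finite.
Then the comb, together with a linear order on $C$, determines a tree $T_C$ with vertex set $C$.
\end{lemma}
\begin{proof}
Attach each $x \in C$ to $\hat x$ as a new leaf, and let $\rho$ be the path metric of the resulting tree on $Q \sqcup C$.
An edge of the comb flips only one wall, so $d_W \le \rho$ on $C$.
Hence for each vertex $u$, the set of points of $C$ which are $\rho$-nearest to $u$ is $d_W$-bounded, and so finite.
Let $\pi(u)$ be its least element.

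If $u'$ is on the geodesic from $u$ to $\pi(u)$, then the points of $C$ nearest to $u'$ include $\pi(u)$ and are all nearest to $u$; thus $\pi(u') = \pi(u)$.
So the \defn{cells} $\pi^{-1}(x)$, $x \in C$, partition the tree into subtrees, with $x \in \pi^{-1}(x)$.
Contracting each cell to its point of $C$ gives $T_C$.
\end{proof}

We now make the choices above on all classes of a CBER at once.

\begin{theorem}
\label{thm:anchored}
If a CBER $(X,E)$ has a Borel walling $W$ with a Borel anchoring $S$, and all $d_W$-balls are finite, then $E$ is treeable.
\end{theorem}
\begin{proof}
Fix a Borel linear order on $X$, and put $b_w := \min S(w)$.
Identify each wall $w$ with the pair $(b_w, H)$, where $H$ is its side containing $b_w$.
The set $W$ of all walls of all classes thereby becomes a Borel subset of $\mathcal{H}$.
Fix a Borel injection $r : W \to \mathbb{R}$, and list the rational open intervals as $I_0, I_1, \dotsc$.

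Let $c(w)$ be the least $n$ such that $I_n$ contains $r(w)$, but does not contain $r(v)$ for any of the finitely many walls $v \ne w$ which split $S(w)$.
This coloring is sparse: if $v \ne w$ both have color $n$, then $r(v) \in I_n$, so $v$ does not split $S(w)$.
Order $W$ lexicographically by $(c(w), r(w))$.
Lemmas \ref{lem:order} and \ref{lem:voronoi} now give a tree $T_C$ on each class $C$.

To see that $\bigcup_C T_C$ is Borel, describe a vertex of the cube of $[x]_E$ by listing the finitely many walls at which it differs from $\hat x$.
Then $c$, the comb, $\rho$, and $\pi$ are defined in turn from Borel data, using only classwise quantifiers and quantifiers over $\N$.
So is the condition that $x \ne y$ and some edge joins $\pi^{-1}(x)$ to $\pi^{-1}(y)$, which defines $T_C$.
\end{proof}

\section{Anchoring proper wallspaces}

Let $(C,W)$ be a wallspace and $H$ a half-space.
The \defn{depth} of $x \in H$ in $H$ is the number of half-spaces $K$ with $x \in K \subseteq H$.
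It is at most $d_W(x,p)$ for any $p \in \neg H$, and in particular finite.
Let $H^{\le k}$ be the set of points of depth at most $k$ in $H$.

\begin{lemma}
\label{lem:depth}
If $W$ is proper, then each $H^{\le k}$ is finite.
\end{lemma}
\begin{proof}
A set split by only finitely many walls meets only finitely many blocks.
So by \ref{P1} and \ref{P2}, it suffices to show that only finitely many walls split $H^{\le k}$ without crossing $\{H, \neg H\}$.
Both sides of such a wall meet $H$, so one side $K$ misses $\neg H$.
Since $K$ contains a point of $H^{\le k}$, at most $k$ half-spaces $L$ satisfy $K \subseteq L \subseteq H$.
The complements of a maximal chain of such $L$ lead from $\neg H$ to $\neg K$ in fewer than $k$ successor steps.
By \ref{P3}, this leaves finitely many possibilities for $K$.
\end{proof}

\begin{theorem}
\label{thm:proper}
A CBER has a proper Borel walling iff it is treeable.
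\end{theorem}
\begin{proof}
Let $W$ be a proper Borel walling.
For a wall $w = \{H, \neg H\}$ of a class $C$, the sets
\[
S_k(w) := H^{\le k} \cup (\neg H)^{\le k}
\]
are finite by Lemma \ref{lem:depth}, and they increase to $C$.
By \ref{P2}, there is a least $k$ such that $S_k(w)$ is split by $w$ and by every wall crossing $w$.
Let $S(w)$ be this $S_k(w)$.
This defines an anchoring, which is Borel because its definition uses only classwise quantifiers and quantifiers over $\N$.

Next, if $p, q$ lie on opposite sides of $w$, then the bound on depth shows that the $d_W$-ball of radius $n$ about $p$ is contained in $S_{n + d_W(p,q)}(w)$.
So all balls in $C$ are finite.
A class with no walls is itself finite, by \ref{P1}.
Thus Theorem \ref{thm:anchored} applies.

For the converse we argue as in \cite{CPTT}.
Every treeable CBER has a locally finite treeing \cite[3.12]{JKL}, and deleting an edge of this treeing divides its class into the two sides of a wall.
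These walls form a Borel walling in which blocks are singletons and no walls cross.
The successors of a half-space come from edges adjacent to the edge defining it, so \ref{P3} holds as well.
\end{proof}

\section{Graphs with many cuts}
\label{sec:graphs}

Let $(C,G)$ be a connected locally finite graph, with path metric $d_G$.
For a wall $w$, let $\delta w$ be the set of edges between its sides, and let its \defn{boundary} $\partial w$ be the set of their endpoints.
We write $\delta A$ and $\partial A$ likewise for $A \subseteq C$.
Since $G$ is connected, $\delta w$ is nonempty and determines $w$.
A \defn{cut} is a wall with finite boundary.
A family of cuts is \defn{locally finite} if each vertex is on the boundary of only finitely many of them.

\begin{lemma}
\label{lem:cuts}
A locally finite family of cuts is a walling, and $S(w) := \partial w$ is an anchoring of it.
\end{lemma}
\begin{proof}
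Fix a path from $x$ to $y$.
Every cut separating $x$ from $y$ has a boundary vertex on this path, so the family is a walling.
Condition \ref{A1} is clear.
For \ref{A2}, suppose that $w$ has a side $H$ missing $\partial v$, and $v$ has a side $K$ missing $\partial w$.
Then $H \cap K$ misses both boundaries, so no edge leaves it.
As $G$ is connected, $H \cap K = \emptyset$, so $v$ and $w$ do not cross.
\end{proof}

To apply Theorem \ref{thm:anchored} to a Borel locally finite family of cuts, we therefore only have to check that balls are finite.

\subsection{Quasi-trees}

For $R \in \N$, let $W_R$ be the family of cuts $w$ with $\diam(\partial w) \le R$.
It is locally finite, because each $d_G$-ball contains finitely many edges.

\begin{lemma}
\label{lem:quasitree}
If $G$ is a quasi-tree, then $d_G \le R \cdot (d_{W_R} + 1)$ for some $R \in \N$.
\end{lemma}
\begin{proof}
Let $f$ be a quasi-isometry from $G$ to a tree $Y$.
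Choose an integer $\lambda \ge 1$ such that
\[
d_Y(f(x), f(y)) \le \lambda\, d_G(x,y)
\quad\text{and}\quad
d_G(x,y) \le \lambda\, d_Y(f(x), f(y)) + \lambda
\]
for all $x, y$, and put $R := 2\lambda^2 + \lambda$.
Each edge $e$ on the geodesic from $f(x)$ to $f(y)$ divides $Y$ into two parts, whose preimages form a wall $w_e$ separating $x$ from $y$.
If $zz' \in \delta w_e$, then $e$ is one of the at most $\lambda$ edges between $f(z)$ and $f(z')$.
This has two consequences.
First, $f(\partial w_e)$ has diameter at most $2\lambda$, so $w_e \in W_R$.
Second, at most $\lambda$ edges $e$ give the same wall.
Hence $d_Y(f(x), f(y)) \le \lambda\, d_{W_R}(x,y)$, and the lemma follows.
\end{proof}

\begin{corollary}
\label{cor:quasitree}
A CBER with a locally finite graphing whose components are quasi-trees is treeable.
\end{corollary}
\begin{proof}
On each class take $W_R$, for the least $R$ satisfying the inequality of Lemma \ref{lem:quasitree}.
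This is a Borel walling with finite balls.
Apply Lemma \ref{lem:cuts} and Theorem \ref{thm:anchored}.
\end{proof}

\subsection{Density towards ends}

An \defn{end} of $G$ is an ultrafilter $\xi$, containing no finite set, on the Boolean algebra of subsets of $C$ with finite boundary.
A family of cuts is \defn{dense towards ends} if its sides include a neighborhood basis at every end $\xi$; that is, every $A \in \xi$ contains a side $H \in \xi$ of one of the cuts.

\begin{lemma}
\label{lem:dense}
If a walling $W$ consisting of cuts is dense towards ends, then all $d_W$-balls are finite.
\end{lemma}
\begin{proof}
Suppose the ball $B$ of radius $n$ about $x$ is infinite.
A nonprincipal ultrafilter on $C$ containing $B$ restricts to an end $\xi$, all of whose members meet $B$.
By alternately removing a point and applying density, we find half-spaces $C \setminus \{x\} \supseteq H_0 \supsetneq \dots \supsetneq H_n$ in $\xi$.
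A point of $H_n \cap B$ is then separated from $x$ by $n+1$ walls, a contradiction.
\end{proof}

\begin{corollary}
\label{cor:dense}
Suppose a CBER has a locally finite graphing with a Borel family of cuts which, on each component, is locally finite and dense towards ends.
Then it is treeable.
\end{corollary}
\begin{proof}
Combine Lemmas \ref{lem:cuts} and \ref{lem:dense} with Theorem \ref{thm:anchored}.
\end{proof}

\subsection{Bounded tree-width}

The graph $G$ has \defn{tree-width $< N$} if there are nonempty subtrees $(Y_x)_{x \in C}$ of a tree $Y$ such that $Y_x$ meets $Y_y$ whenever $x, y$ are adjacent, and each node of $Y$ lies in $Y_x$ for at most $N$ vertices $x$.
It has \defn{bounded tree-width} if this holds for some $N$.

A \defn{bond} is a cut with both sides connected.
Let $W'_N$ be the family of bonds $w$ such that $\delta w$ does not contain $N+1$ pairwise disjoint edges.

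\begin{lemma}
\label{lem:bonds}
The family $W'_N$ is locally finite.
If $G$ has tree-width $< N$, then $W'_N$ is dense towards ends.
\end{lemma}
\begin{proof}
If local finiteness fails, then there are an edge $xy$ and distinct $w_i = \{H_i, \neg H_i\} \in W'_N$, $i \in \N$, with $x \in H_i \not\ni y$.
Pass to a subsequence along which $H_i$ converges in $2^C$ to a set $H$, and let $w$ be the wall $\{H, \neg H\}$.
Each finite subset of $\delta w$ lies in $\delta w_i$ for all large $i$.
So $\delta w$ does not contain $N+1$ disjoint edges, and is therefore finite, $G$ being locally finite.
Thus $\delta w \subseteq \delta w_i$ for all large $i$.
Since the sides of $w_i$ are connected, this forces $w_i = w$, a contradiction.

Now let $(Y_x)$ witness tree-width $< N$, let $\xi$ be an end, and let $A \in \xi$.
Choose a nonempty finite connected set $B \supseteq \partial A$, and a finite subtree $Y' \subseteq Y$ meeting $Y_x$ for every $x \in B$.
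The set of vertices $x$ such that $Y_x$ meets $Y'$ is finite.
Its complement thus has finitely many components, and one of them, $D$, belongs to $\xi$.
The subtrees $Y_x$ with $x \in D$ all lie in a single component $Z$ of $Y \setminus Y'$.
Put $K := \{x \mid Y_x \subseteq Z\}$, so that $D \subseteq K \subseteq \neg B$.

If $y \notin K$ has a neighbor in $K$, then $Y_y$ meets both $Z$ and its complement, so it contains the unique node of $Z$ adjacent to $Y'$.
Hence some set of at most $N$ vertices meets every edge of $\delta K$.
Take a minimal subset of $\delta K$ whose removal disconnects $D$ from $B$.
Each of its edges joins the resulting component of $D$ to that of $B$, so there are no other components.
These two components form a bond $\{H, \neg H\} \in W'_N$ with $D \subseteq H \subseteq \neg B$.
Finally, $H \in \xi$ meets $A$, is connected, and misses $\partial A$, so $H \subseteq A$.
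\end{proof}

\begin{corollary}
\label{cor:treewidth}
A CBER with a locally finite graphing whose components have bounded tree-width is treeable.
\end{corollary}
\begin{proof}
On each class take $W'_N$, for the least $N$ such that its balls are finite.
Such an $N$ exists by Lemmas \ref{lem:bonds} and \ref{lem:dense}, and finiteness of balls is a Borel condition.
Apply Lemma \ref{lem:cuts} and Theorem \ref{thm:anchored}.
\end{proof}

\subsection{Quasi-trees of bounded degree}

The theorems of the introduction are now proved.
We finish by showing that, with finitely many colors, the construction also controls distances.

\begin{theorem}
\label{thm:lipschitz}
Let $G$ be a graphing of a CBER $E$ whose components are quasi-trees of bounded degree.
Then $E$ has a treeing which, on each class, is bi-Lipschitz equivalent to $G$ via the identity map, and so has bounded degree there.
\end{theorem}
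\begin{proof}
After partitioning the space into countably many invariant Borel sets, we may assume that one degree bound, and one $R$ as in Lemma \ref{lem:quasitree}, serve for all classes.
Let $W := W_R$.
If $v$ splits $\partial w$, then $\partial v$ comes within distance $R$ of $\partial w$.
So the graph joining two distinct walls when one splits the boundary of the other has bounded degree.
A Borel graph of bounded degree has a finite Borel proper coloring \cite[4.6]{KST}.
Thus we may run the proof of Theorem \ref{thm:anchored} with a sparse coloring using finitely many colors, say $n$.

Let $o, x$ be $G$-adjacent, and let $A$ be the closure under $\to$ of the set of walls separating them.
A wall $v$ separating $o$ from a point $z$ has a boundary vertex on a geodesic between them, so $d_G(o, b_v) \le d_G(o,z) + R$.
If $w_0 \to w_1 \to \dots \to w_m$, where $w_1, \dots, w_m$ have the same color, then $b_{w_0} \in H_{w_1} \subseteq H_{w_m}$ by Lemma \ref{lem:order}, whence $d_G(o, b_{w_m}) \le d_G(o, b_{w_0}) + R$.
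Colors never increase along a chain, so $d_G(o, b_w) \le 1 + (n+1)R$ for all $w \in A$.
This bounds $|A|$ uniformly.
Since $Q_A$ is connected and contains $\hat o$ and $\hat x$, we get a uniform bound $\rho(o,x) \le M$.
Contraction does not increase distances, so $d_{T_C} \le M d_G$ on each class $C$.

Conversely, let $x, y$ be $T_C$-adjacent, and let $uu'$ be the edge joining their cells in the tree on $Q \sqcup C$.
This edge has points of $C$ on both sides.
As $G$ connects $C$, it lies on the $\rho$-geodesic between two $G$-adjacent points.
So $u$ and $u'$ are within $\rho$-distance $M$ of $C$, which gives $d_W(x,y) \le \rho(x,y) \le 2M+1$.
By the choice of $R$, we conclude that $d_G(x,y) \le R(2M+2)$.
\end{proof}

\begin{thebibliography}{CPTT25}

\bibitem[CPTT25]{CPTT}
R.~Chen, A.~Poulin, R.~Tao, and A.~Tserunyan,
\emph{Tree-like graphings, wallings, and median graphings of equivalence relations},
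Forum Math. Sigma \textbf{13} (2025), arXiv:2308.13010.

\bibitem[CTT26]{CTT}
R.~Chen, A.~Tserunyan, and R.~Tucker-Drob,
\emph{Finite index extensions of treeable equivalence relations are treeable},
preprint (2026), arXiv:2610.08986.

\bibitem[DD89]{DD}
W.~Dicks and M.~J.~Dunwoody,
\emph{Groups acting on graphs},
Cambridge University Press, 1989.

\bibitem[Ish25]{Ish}
H.~Ishikura,
\emph{Decomposition of Borel graphs and cohomology},
preprint (2025), arXiv:2504.17831.

\bibitem[JKL02]{JKL}
S.~Jackson, A.~S.~Kechris, and A.~Louveau,
\emph{Countable Borel equivalence relations},
J. Math. Log. \textbf{2} (2002), no.~1, 1--80.

\bibitem[JS23]{JS}
H.~Jard\'on-S\'anchez,
\emph{Applications of tree decompositions and accessibility to treeability of Borel graphs},
preprint (2023), arXiv:2308.13087.

\bibitem[Kec95]{Kec}
A.~S.~Kechris,
\emph{Classical descriptive set theory},
Graduate Texts in Mathematics, vol.~156, Springer, 1995.

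\bibitem[KST99]{KST}
A.~S.~Kechris, S.~Solecki, and S.~Todorcevic,
\emph{Borel chromatic numbers},
Adv. Math. \textbf{141} (1999), no.~1, 1--44.

\bibitem[Knu11]{Knu}
D.~E.~Knuth,
\emph{The art of computer programming}, vol.~4A,
Addison-Wesley, 2011.

\bibitem[Pic26]{Pic}
M.~Pichot,
\emph{Quasi-periodicity and almost equality classes},
preprint (2026), arXiv:2608.20592.

\bibitem[Zha24]{Zhai}
Z.~Zhai,
\emph{Quasi-treeings are treeable: a streamlined proof},
preprint (2024), arXiv:2409.09843.

\end{thebibliography}

\end{document}
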